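\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Rb{\overline{R}}
\def\Qb{\overline{\mathbb{Q}}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}

\title[Concurrent lines on del Pezzo surfaces of degree 1]{Classification of the concurrent lines on del Pezzo surfaces of degree 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

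\begin{abstract}
We determine, in every characteristic, all sets of lines that can pass through one point of a del Pezzo surface of degree 1. We also determine which of them can pass through a rational point of a surface defined over $\Q$. Our method restricts the $E_8$ lattice to the anticanonical curve through the point, and needs no computer.

Outside characteristics 2 and 3, the configurations at a non-torsion point are the 73 non-zero root systems in the table of Oguiso and Shioda. Thirteen of them have eight lines, and all occur over $\Q$. This settles the classification left open by Desjardins and Winter.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsubsection*{Lines on del Pezzo surfaces of degree 1}
Let $k$ be an algebraically closed field of characteristic $p\geq0$ and let $S$ be a del Pezzo surface of degree 1 over $k$. The pencil $|-K_S|$ has one base point $O$, and its members are integral curves of arithmetic genus one. They become the fibres of a rational elliptic surface when $O$ is blown up. For a member $F$ we write $F^0$ for its smooth locus, which is a group with origin $O$. A point of $F^0\setminus\{O\}$ is called \emph{torsion} or \emph{non-torsion} according to its order in this group.

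The surface $S$ contains 240 exceptional curves, which we call \emph{lines}. Let $\Lambda$ be the positive definite lattice $E_8$. A \emph{marking} of $S$ is an isometry from $\Lambda$ to $K_S^\perp\subset\Pic S$, where the sign of the intersection form is reversed. Two markings differ by an element of the Weyl group $W=O(\Lambda)$. On a marked surface the lines $C_\alpha$ are indexed by the roots $\alpha\in\Lambda$, and
\begin{equation}\label{eq:int}
[C_\alpha]=\alpha-K_S,\qquad C_\alpha\cdot C_\beta=1-\langle\alpha,\beta\rangle,
\end{equation}
cf. \cite[Chap. IV]{Manin}. On the elliptic surface they are the sections of height 2 \cite{Shioda}.

We say that a non-empty set $\Sigma$ of roots is \emph{concurrent over $k$} if the lines $C_\alpha$, $\alpha\in\Sigma$, have a common point on some marked surface over $k$. This paper is about the problem of finding all concurrent sets.

By \eqref{eq:int}, a concurrent set is \emph{obtuse}: distinct $\alpha,\beta\in\Sigma$ satisfy $\langle\alpha,\beta\rangle\leq0$. Join $\alpha$ and $\beta$ by $-\langle\alpha,\beta\rangle$ edges. The Gram matrix is positive semidefinite, so each component of this graph is a finite Dynkin diagram $A_n,D_n,E_n$ or an affine one $\tA_n,\tD_n,\tE_n$. In both cases its \emph{Coxeter number} is $n+1$ in type $A$, $2n-2$ in type $D$, and $12,18,30$ in type $E$. We attach the following data to an obtuse set $\Sigma$:
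\begin{enumerate}
\item the largest Coxeter number $h(\Sigma)$ of a component;
\item the diagram $\Sigma_0$ obtained by replacing each affine component with the finite one of the same name;
\item the torsion subgroup $T$ of $\Lambda/\Z\Sigma$, and $t_\ell=\dim_{\F_\ell}T[\ell]$ for each prime $\ell$;
\item the number $r_\ell$, equal to $t_\ell+1$ if $\Sigma$ has an affine component and $\ell\mid h(\Sigma)$, and equal to $t_\ell$ otherwise.
\end{enumerate}
A diagram \emph{contains $mA_1$} if it has $m$ pairwise non-adjacent nodes.

\subsubsection*{Main theorem}

\begin{theorem}\label{thm:main}
A non-empty obtuse set $\Sigma$ is concurrent over $k$ if and only if at least one of the following holds.
\begin{enumerate}[\rm(A)]
\item Every affine component of $\Sigma$ has Coxeter number $h(\Sigma)$, we have $r_\ell\leq2$ for all primes $\ell$, and $r_p\leq1$ if $p>0$.
\item The set $\Sigma$ is contained in an obtuse set of type $8\tA_1$ and $p=2$, or of type $4\tA_2$ and $p=3$, or of type $2\tA_4$ and $p=5$.
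\end{enumerate}
\end{theorem}

In most characteristics the answer can be read from the graph alone.

\begin{corollary}\label{cor:graph}
Let $p\neq2,3$. A non-empty obtuse set $\Sigma$ without affine components is concurrent if and only if it does not contain $7A_1$. An obtuse set with an affine component is concurrent if and only if all its affine components have Coxeter number $h(\Sigma)$, and $\Sigma_0$ does not contain $6A_1$ and is not $4A_2$.
\end{corollary}

The second result describes the non-torsion points.

\begin{theorem}\label{thm:nontorsion}
Suppose that $k$ is not algebraic over a finite field. A non-empty obtuse set $\Sigma$ is concurrent at a non-torsion point if and only if
\begin{itemize}
\item it has no affine component and does not contain $7A_1$;
\item it does not contain $6A_1$, if $p=2$;
\item it is not of type $4A_2$, if $p=3$.
\end{itemize}
The point can then be chosen on a smooth fibre and on no other line. For $p\neq2,3$ these sets form $73$ orbits under $W$. Those with eight elements are given in Table \ref{tab:eight}: there are $13$ types for $p\neq2,3$, twelve for $p=3$ and ten for $p=2$.
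\end{theorem}

\begin{table}[htb]
\centering
\begin{tabular}{l|c|c}
Type & $T$ & Occurs at a non-torsion point\\ \hline
$E_8$ & $0$ & for all $p$\\
$E_7+A_1$, \ $D_8$ & $\Z/2$ & for all $p$\\
$E_6+A_2$, \ $A_8$ & $\Z/3$ & for all $p$\\
$D_5+A_3$, \ $A_7+A_1$ & $\Z/4$ & for all $p$\\
$2A_4$ & $\Z/5$ & for all $p$\\
$A_5+A_2+A_1$ & $\Z/6$ & for all $p$\\
$2D_4$, \ $D_6+2A_1$ & $(\Z/2)^2$ & for $p\neq2$\\
$2A_3+2A_1$ & $\Z/4\times\Z/2$ & for $p\neq2$\\
$4A_2$ & $(\Z/3)^2$ & for $p\neq3$\\
$D_4+4A_1$ & $(\Z/2)^3$ & never\\
$8A_1$ & $(\Z/2)^4$ & never
\end{tabular}
\medskip
\caption{The fifteen root subsystems of rank 8 in $E_8$.}\label{tab:eight}
\end{table}

Finally, we decide which configurations exist over the rational numbers.

\begin{theorem}\label{thm:Q}
Let $\Sigma$ be concurrent over $\Qb$. The lines of $\Sigma$ pass through a rational point of some del Pezzo surface of degree 1 over $\Q$, marked over $\Qb$, if and only if $\Sigma$ has no component $\tD_8$, $\tE_7$ or $\tE_8$.

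If $\Sigma$ has no affine component, then the point can be chosen non-torsion. In this case all $240$ lines can moreover be taken to be defined over $\Q$ if and only if $\Sigma$ is not of type $4A_2$.
\end{theorem}

\subsubsection*{Motivation and method}
Points on many lines are an obstacle in the known constructions of rational points. For instance, the density criterion of Salgado and van Luijk \cite{SvL} has a hypothesis that excludes six lines through the starting point. This led Desjardins and Winter \cite{DW} to ask which sets of lines through a point force it to be torsion.

We fix the fibre through the point and let the surface vary. The surface is then determined by a homomorphism from $\Lambda$ to the fibre, and concurrency says that this homomorphism is constant on $\Sigma$. The only constraint is that no root may be sent to zero. We show that this constraint forces a subgroup of the fibre of a prescribed shape, and that the existence of this subgroup is essentially the only obstruction. Over $\Q$ we also have to realise the Galois action on this subgroup inside $W$.

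\subsubsection*{Contents of the paper}
Section \ref{sec:previous} reviews earlier work, sets up the period homomorphism and gives an explicit example. Section \ref{sec:structure} contains two lemmas on the group $T$. In Section \ref{sec:proof} we prove Theorems \ref{thm:main} and \ref{thm:nontorsion} and list the configurations of ten lines. Theorem \ref{thm:Q} is proved in Section \ref{sec:Q}.

\section{Previous and new approaches to concurrent lines}\label{sec:previous}

\subsection{Computational methods}
Winter and van Luijk \cite{WvL} classified many sets of roots of $E_8$ up to the action of $W$. Using this and computations with plane curves, they proved that at most 10 lines are concurrent if $p\neq2,3$, and that the maximum is 16 for $p=2$ and 12 for $p=3$ \cite{vLW}. For ten lines through a point that is not of order 2, Desjardins, Fu, Isham and Winter record that two of the candidate graphs are realised, one of them over $\F_{19}$. They leave open whether there are others \cite[Rem. 3.7]{DFIW}.

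Desjardins and Winter \cite{DW} proved that a point on nine lines is torsion. They found non-torsion points on seven lines, with examples that exclude the primes $p\leq29$. For eight lines they reduced the possible graphs to a list of 15, and of 13 in characteristic 0, without deciding whether any of them occurs. The recent preprint \cite{Eight} gives an example over $\Q$ with eight lines. Theorem \ref{thm:nontorsion} shows that in characteristic 0 all 13 graphs occur.

\subsection{Period method}
Let $E$ be a Weierstrass cubic, possibly singular, with smooth locus $E^0=\Pic^0E$. Consider a marked surface $S$ together with an isomorphism from $E$ to a member of $|-K_S|$ that sends $0$ to $O$. Restriction of line bundles gives the \emph{period}
\[\varphi:\Lambda\longrightarrow E^0(k).\]
We call a homomorphism $\Lambda\to E^0(k)$ \emph{admissible} if its kernel contains no root. Part (b) below is the classical Torelli theorem for such pairs, cf. \cite{Pinkham,Looijenga,Merindol}. We include the proof because we use it in all characteristics.

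\begin{proposition}\label{prop:period}
\begin{enumerate}[\rm(a)]
\item The line $C_\alpha$ meets $E$ only at the point $\varphi(\alpha)$, and $\varphi$ is admissible.
\item Every admissible homomorphism is the period of a marked pair $(S,E)$, which is unique up to an isomorphism that is the identity on $E$. If $E$ and the values of $\varphi$ are defined over a subfield, then so are $S$ and its lines.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $C_\alpha\cdot E=1$, the intersection is one smooth point of $E$. The restriction of $-K_S$ is the class of $O$, so this point is $\varphi(\alpha)$ by \eqref{eq:int}. If it were $O$, the member of $|-K_S|$ through a second point of $C_\alpha$ would contain $C_\alpha$. This is impossible, as that member is integral of arithmetic genus one.

(b) Let $e_0,\dots,e_8$ be the standard basis of $\Z^{1,8}$ and put $\kappa=-3e_0+e_1+\dots+e_8$. Then $\Z^{1,8}=\Z\kappa\oplus\kappa^\perp$, and we identify $\kappa^\perp$ with $\Lambda$. Extend $\varphi$ to $\Phi:\Z^{1,8}\to\Pic E$ by $\Phi(-\kappa)=[0]$. The class $\Phi(e_0)$ has degree 3 and embeds $E$ in $\P^2$. For $i\geq1$ we have $\Phi(e_i)=[q_i]$ for a smooth point $q_i$.

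Suppose that two of the $q_i$ coincide, or three are collinear, or six lie on a conic, or all lie on a cubic singular at one of them. Such a curve does not contain $E$, so by B\'ezout's theorem $\Phi$ vanishes on a root of the form
\[e_i-e_j,\qquad e_0-e_i-e_j-e_l,\qquad 2e_0-e_{i_1}-\dots-e_{i_6}\qquad\text{or}\qquad-\kappa-e_i.\]
This is excluded. Hence the points are in general position, and their blowup is a marked del Pezzo surface with period $\varphi$. The construction works over the subfield. Conversely, on any marked pair the classes $e_1,\dots,e_8$ are disjoint lines, and contracting them gives this plane model.
\end{proof}

Thus $\Sigma$ is concurrent if and only if, for some $E$, there is an admissible homomorphism that is constant on $\Sigma$.

\subsection{A new example}
\begin{example}
On the cuspidal cubic $y=x^3$ three points are collinear when their $x$-coordinates add up to zero. Blow up its points $q_1,\dots,q_8$ with
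\[x=-19,\ -16,\ -13,\ -10,\ -7,\ -4,\ -1,\ 2.\]
The roots $e_{i+1}-e_i$ ($1\leq i\leq7$) and $e_0-e_6-e_7-e_8$ form a base of $E_8$, and each has period $3$. So the period of every root is a non-zero multiple of $3$, and the points are in general position. The base point has $x=68$. The eight corresponding lines, which come from seven cubics and one quartic, pass through the non-torsion point $(71,71^3)$.
\end{example}

\section{The structure of the obtuse sets}\label{sec:structure}

\subsection{Heights}
We use standard facts on root systems from \cite[Chap. VI]{Bourbaki}. Let $\Sigma$ be obtuse. We regard $\Sigma_0$ as a subset of $\Sigma$ by deleting one node of multiplicity 1 from each affine component. Put
\[R=\Z\Sigma=\Z\Sigma_0,\qquad \Rb=\Lambda\cap\Q R,\qquad\text{so that}\qquad T=\Rb/R\subset R^*/R.\]
The roots of $\Lambda$ that lie in $R$ form a root system with base $\Sigma_0$. Let $\rho$ be half the sum of its positive roots and $w_0$ the longest element of its Weyl group. We call $\lambda(x)=\langle\rho,x\rangle$ the \emph{height} of $x\in\Lambda$. It lies in $\frac12\Z$, and it equals 1 on $\Sigma_0$. The \emph{norm} of $x$ is $\langle x,x\rangle$.

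In a component with Coxeter number $h$ the heights of the roots are exactly $\pm1,\dots,\pm(h-1)$. The node deleted from an affine component is the lowest root, of height $1-h$. The isometry $-w_0$ of $\Lambda$ preserves $\lambda$ and acts as $-1$ on $\Lambda/R$.

\subsection{Classes of prime order}
For an irreducible root lattice $X$, each non-zero class of $X^*/X$ contains one minuscule fundamental weight $\omega$. Table \ref{tab:weights} lists the classes of prime order in rank at most 8.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|c|c}
Order & $X$ & $\langle\omega,\omega\rangle$ & $\langle\rho,\omega\rangle$\\ \hline
2 & $A_{2j-1}$ & $j/2$ & $j^2/2$\\
2 & $D_n$ (vector) & $1$ & $n-1$\\
2 & $D_{2j}$ (spinor) & $j/2$ & $j(2j-1)/2$\\
2 & $E_7$ & $3/2$ & $27/2$\\ \hline
3 & $A_{3j-1}$ & $2j/3$ & $j^2$\\
3 & $E_6$ & $4/3$ & $8$\\ \hline
5 & $A_4$ & $4/5,\ 6/5$ & $2,\ 3$\\ \hline
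7 & $A_6$ & $6/7,\ 10/7,\ 12/7$ & $3,\ 5,\ 6$
\end{tabular}
\medskip
\caption{Minuscule weights of prime order.}\label{tab:weights}
\end{table}

\begin{lemma}\label{lem:glue}
Suppose that $\Sigma_0$ is not of type $8A_1$, and let $c\in T$ have prime order. Then $\lambda$ takes integer values on $c$, and there is an integer $b\geq2$ such that $c$ contains a root of each integer height in $[-b,b]$. Moreover:
\begin{enumerate}[\rm(i)]
\item if $c$ is non-zero on a component with Coxeter number $h$, then $b\geq\lfloor h/2\rfloor$;
\item the minuscule weights in the components of $c$ have norms adding up to $2$;
\item the components on which $c$ is non-zero have total rank at least $4$, with equality only if they form $4A_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega=\sum\omega_i\in c$ be the sum of the minuscule weights of the non-zero components of $c$. In Table \ref{tab:weights} the norm of $\omega_i$ is at most half the rank of its component, with equality only for $A_1$. Hence $\omega$ has norm less than 4. As $\Lambda$ is even, $\omega$ is a root. This proves (ii) and (iii).

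Put $b=\lambda(\omega)$. In the table, the height of $\omega_i$ is an integer when the order is odd, and it is congruent to the norm modulo $\Z$ when the order is 2. So $b\in\Z$, and $\lambda$ is integral on $c=\omega+R$. The height of $\omega_i$ is at least its norm, and at least $(h-1)/2$. This gives $b\geq2$ and (i).

Finally, pass from $\omega$ to $w_0\omega$ by a sequence of simple reflections. All the vectors obtained are roots in $c$. They do not lie in $R$, so their inner products with the simple roots are $0$ or $\pm1$. The height therefore changes by at most 1 at each step, and it goes from $b$ to $-b$.
\end{proof}

\begin{lemma}\label{lem:ranks}
\begin{enumerate}[\rm(i)]
\item We have $t_2\geq2$ if and only if $\Sigma_0$ contains $6A_1$, and in this case $h(\Sigma)$ is even. We have $t_2\geq3$ if and only if $\Sigma_0$ contains $7A_1$.
\item We have $t_3=2$ if $\Sigma_0=4A_2$, and $t_3\leq1$ otherwise.
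\item We have $t_5=1$ if $\Sigma_0=2A_4$, and $t_5=0$ otherwise. For $\ell\geq7$ we have $t_\ell=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $T[2]$ is the binary code of subsets $u\subset\Sigma_0$ with $\frac12\sum_{\alpha\in u}\alpha\in\Lambda$. Any $m$ orthogonal roots span a totally isotropic subspace of $\Lambda/2\Lambda$, which has dimension at most 4. So $t_2\geq m-4$ if $\Sigma_0$ contains $mA_1$.

Conversely, every node has an even number of neighbours in a codeword $u$. In a connected diagram, non-empty sets with this property exist only in types $A_{2j-1}$, $D_n$ and $E_7$. By inspection their union consists of pairwise non-adjacent nodes. So the support of the code is of type $mA_1$ for some $m$. The half-sum of $u$ has norm $|u|/2$, hence $4$ divides $|u|$. Adding the weights of all codewords gives $2^{t_2-1}m\geq4(2^{t_2}-1)$. Thus $t_2\geq2$ implies $m\geq6$, and $t_2\geq3$ implies $m\geq7$.

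The three types above have even Coxeter number. If $m\geq6$, a component with odd Coxeter number could therefore occur only for $\Sigma_0=6A_1+A_2$. This has rank 8 and non-square determinant, so it does not embed in $\Lambda$. This proves (i).

The number $|T|^2$ divides $\det R$, with equality in rank 8. In rank at most 8 the determinant is divisible by $3^4$ only for $4A_2$, by $5^2$ only for $2A_4$, and never by $\ell^2$ with $\ell\geq7$. Since $R^*/R$ has exponent 3 for $4A_2$, we obtain (ii) and (iii).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Obstructions}

\begin{proposition}\label{prop:obstruction}
Let $\varphi:\Lambda\to E^0(k)$ be admissible, with constant value $P$ on $\Sigma$, and let $N\leq\infty$ be the order of $P$.
\begin{enumerate}[\rm(a)]
\item We have $N\geq h(\Sigma)$, and every affine component has Coxeter number $N$.
\item For every prime $\ell$, the group $E^0(k)$ contains $(\Z/\ell)^{\min(r_\ell,3)}$.
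\end{enumerate}
\end{proposition}

\begin{proof}
(a) On $R$ we have $\varphi(x)=\lambda(x)P$. There are roots of all heights $1,\dots,h(\Sigma)-1$, so $N\geq h(\Sigma)$. The deleted node of an affine component with Coxeter number $h$ gives $(1-h)P=P$. So $N$ divides $h$, and $N=h$.

(b) Assume first that $\Sigma_0$ is neither $8A_1$ nor $D_4+4A_1$. By Lemma \ref{lem:glue} we can define a homomorphism
\begin{equation}\label{eq:psi}
\psi:T[\ell]\longrightarrow E^0(k),\qquad\psi(x+R)=\varphi(x)-\lambda(x)P.
\end{equation}
Let $c\in T[\ell]$ be non-zero and let $b$ be as in that lemma. Since $\varphi$ does not vanish on the roots in $c$,
\begin{equation}\label{eq:avoid}
\psi(c)\neq jP\qquad\text{for }|j|\leq b.
\end{equation}
Taking $j=0$ shows that $\psi$ is injective. This suffices when $r_\ell=t_\ell$.

Now let $\Sigma$ have an affine component, and let $\ell$ divide $N=h(\Sigma)$. We claim that $b\geq\lfloor N/2\rfloor$. This is clear for $N\leq5$. For $N\geq6$, take a component $X$ of $\Sigma_0$ with Coxeter number $N$. It has rank at least 4, with equality only for $D_4$. If $c$ were zero on $X$, Lemma \ref{lem:glue}(iii) would give $\Sigma_0=D_4+4A_1$. So Lemma \ref{lem:glue}(i) applies and proves the claim. By \eqref{eq:avoid}, the image of $\psi$ meets $\langle P\rangle$ trivially. Together with $(N/\ell)P$ it generates $(\Z/\ell)^{r_\ell}$.

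In the two remaining cases $T$ is a 2-group, so the assertion for odd $\ell$ follows from (a). Both diagrams contain $7A_1$. We apply the case already proved to this subset, for which $t_2\geq3$, and obtain the assertion for $\ell=2$.
\end{proof}

\subsection{Constructions}
We fix a decomposition $\Lambda=\Rb\oplus M$. We also fix a homomorphism $\nu:\Lambda\to\Z$ that vanishes on $\Rb$ and on no root outside $\Rb$. Homomorphisms defined on $\Rb$ are extended by zero on $M$. For an integer $N\geq h(\Sigma)$ put
\[G_N=\Rb\big/\{x\in R:\lambda(x)\equiv0\bmod N\}.\]
This group is an extension of $T$ by $\Z/N$.

\begin{proposition}\label{prop:construction}
Let $E$ be an elliptic curve over a subfield $k_0\subset k$ with $E(k_0)$ infinite.
\begin{enumerate}[\rm(a)]
\item Suppose that $N\geq h(\Sigma)$, that every affine component of $\Sigma$ has Coxeter number $N$, and that $G_N$ embeds in $E(k_0)$. Then some admissible $\varphi:\Lambda\to E(k_0)$ is constant on $\Sigma$.
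\item Suppose that $\Sigma$ has no affine component and that $\Z\times T$ embeds in $E(k_0)$. Then some admissible $\varphi:\Lambda\to E(k_0)$ takes a non-torsion value $P$ on all of $\Sigma$ and on no other root.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\varphi_0$ be the composite $\Rb\to G_N\hookrightarrow E(k_0)$. It is constant on $\Sigma$, because all elements of $\Sigma$ have height $1$ modulo $N$. It vanishes on no root of $\Rb$, because no root of $R$ has height divisible by $N$. Put $\varphi(x)=\varphi_0(x)+\nu(x)Q$. Each root outside $\Rb$ excludes only finitely many $Q\in E(k_0)$.

(b) Let $Q\in E(k_0)$ be non-torsion and let $\psi$ be the composite $\Rb\to T\hookrightarrow E(k_0)$. Put
\[\varphi(x)=\bigl(2\lambda(x)+n\nu(x)\bigr)Q+\psi(x),\qquad P=2Q.\]
For large $n$, no root outside $\Rb$ is sent to $0$ or $P$. No root in $\Rb\setminus R$ is sent into $\Z Q$. A root of $R$ is never sent to $0$, and it is sent to $P$ exactly when it is simple.
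\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Necessity.} Let $\varphi$, $E$ and $P$ be as in Proposition \ref{prop:obstruction}. Suppose first that $E^0$ is not the additive group in positive characteristic. Then its $\ell$-torsion has rank at most 2, and rank at most 1 for $\ell=p$. The proposition gives (A).

Let now $E^0=\mathbb{G}_a$ and $p>0$. Then $P$ has order $p$. All components have Coxeter number at most $p$, the affine ones have Coxeter number $p$, and $r_\ell=0$ for $\ell\neq p$. If $r_p\leq1$, then (A) holds. Otherwise $t_p\geq1$, so $p\leq5$ by Lemma \ref{lem:ranks}. We check (B) in each case.
\begin{itemize}
\item If $p=5$, then $\Sigma_0=2A_4$ and $\Sigma\subset2\tA_4$.
\item If $p=3$, then $\Sigma_0$ has at least three components $A_2$, by Lemma \ref{lem:glue}(ii). Three of them generate, with a class of order 3, a lattice of rank 6 and determinant 3. Its orthogonal complement is $A_2$. The remaining components of $\Sigma$ lie in this $A_2$ and contain no opposite pair. Hence $\Sigma\subset4\tA_2$.
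\item If $p=2$, then $\Sigma_0$ is a set of orthogonal roots. The element $-w_0\in W$ fixes them, so it is a product of reflections in roots orthogonal to them. If $|\Sigma_0|<8$, then $-w_0\neq1$, so such a root exists. Thus $\Sigma_0$ extends to $8A_1$ and $\Sigma\subset8\tA_1$.
\end{itemize}

\emph{Sufficiency of} (A). Take $N=h(\Sigma)$ if there is an affine component, and $N=31$ otherwise. We have $\dim G_N[\ell]\leq t_\ell+\dim(\Z/N)[\ell]$. This is at most 2 for all $\ell$, and at most 1 for $\ell=p$. So $G_N$ embeds in $E(k)$ for any elliptic curve $E$, taken to be ordinary if $p>0$. We conclude by Propositions \ref{prop:construction}(a) and \ref{prop:period}.

\emph{Sufficiency of} (B). We may assume that $\Sigma$ is the whole set $8\tA_1$, $4\tA_2$ or $2\tA_4$. Then $T=\Lambda/R$ is killed by $p$. The height is integral on $\Lambda$: for odd $p$ by Lemma \ref{lem:glue}, and for $p=2$ because all codewords have weight divisible by 4. The map
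\[\Lambda\longrightarrow\F_p\oplus T,\qquad x\longmapsto(\lambda(x)\bmod p,\ x+R)\]
is constant on $\Sigma$ and vanishes on no root. Embed its target in $(k,+)$ and apply Proposition \ref{prop:period} to a cuspidal cubic.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
By Lemma \ref{lem:ranks}, the conditions on $7A_1$, $6A_1$ and $4A_2$ say that $r_\ell\leq2$ for all $\ell$. For $p\geq5$ the inequality $r_p\leq1$ can fail only if $p=5$ and $\Sigma_0=2A_4$, and then (B) applies. Conversely, every subset of $2\tA_4$ satisfies the conditions of the corollary.
\end{proof}

We use the following form of the classification of Dynkin \cite{Dynkin} and Oguiso--Shioda \cite{OS}. Up to $W$ there are 76 non-zero root sublattices of $\Lambda$. Those other than $7A_1$, $8A_1$ and $D_4+4A_1$ are the 73 non-zero lattices in the table of \cite{OS}, where $T$ appears as the torsion of the Mordell--Weil group. For these lattices $T$ is cyclic of order at most 6, or one of $(\Z/2)^2$, $\Z/4\times\Z/2$, $(\Z/3)^2$. The lattices of rank 8 are those of Table \ref{tab:eight}. In smaller rank, $T$ is cyclic of order at least 3 only for
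\begin{equation}\label{eq:list}
3A_2,\quad3A_2+A_1,\quad A_5+A_2\quad(\text{order }3),\qquad2A_3+A_1\quad(\text{order }4).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nontorsion}]
By Lemma \ref{lem:ranks}, the conditions say that $\Sigma$ has no affine component, that $t_\ell\leq2$ for all $\ell$, and that $t_p\leq1$ if $p>0$. The additive group has no non-torsion points in positive characteristic, so they are necessary by Proposition \ref{prop:obstruction}.

For the converse, take a curve $E$ of positive rank over $\Q$ if $p=0$. If $p>0$, take an ordinary curve over $\overline{\F}_p$; a point with a transcendental coordinate is non-torsion. In both cases $\Z\times T$ embeds in $E(k)$, and Proposition \ref{prop:construction}(b) applies. All bases of a root system are conjugate under its Weyl group, so the counts follow from the classification above.
\end{proof}

The next statement recovers the bound of \cite{vLW} for $p\neq2,3$, and answers the question in \cite[Rem. 3.7]{DFIW} in these characteristics.

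\begin{corollary}
Let $p\neq2,3$. The concurrent sets with at least ten elements are those of type $5\tA_1$, $3\tA_2+A_1$ and $2\tA_4$.
\end{corollary}

\begin{proof}
These types satisfy Corollary \ref{cor:graph}. Conversely, let $\Sigma$ be concurrent with $a$ affine components and $|\Sigma|=|\Sigma_0|+a\geq10$. Then $a\geq2$. If $a=2$, then $\Sigma_0$ is in Table \ref{tab:eight} and has two components of maximal Coxeter number, so Corollary \ref{cor:graph} leaves only $2A_4$. If $a\geq3$, then $h(\Sigma)\leq3$. For $h(\Sigma)=2$ we have $|\Sigma_0|\leq5$, which gives $5\tA_1$. For $h(\Sigma)=3$ we have $a=3$, and the rest of $\Sigma$ is a single root of the complementary $A_2$.
\end{proof}

\section{Concurrent lines at rational points}\label{sec:Q}

By Mazur's theorem \cite{Mazur}, the torsion group of an elliptic curve over $\Q$ is $\Z/n$ with $n\leq10$ or $n=12$, or $\Z/2n\times\Z/2$ with $n\leq4$. We call these the \emph{Mazur groups}. Each of them occurs on a curve of positive rank, cf. \cite{AM,Kulesz}. When the group that we need is not on this list, we let the Galois group act on the lines.

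\subsection{Galois descent}

\begin{lemma}\label{lem:descent}
Let $E$ be an elliptic curve over $\Q$ and let $\varphi:\Lambda\to E(\Qb)$ be admissible. Suppose that for each $\sigma\in\Gal(\Qb/\Q)$ there is $w\in W$ with $\sigma\circ\varphi=\varphi\circ w$. Then the pair $(S,E)$ with period $\varphi$ has a model over $\Q$ that induces the given model of $E$.
\end{lemma}

\begin{proof}
Write $E$ as $y^2=x^3+f_0x+g_0$. Over $\Qb$, every pair $(S,E)$ is given in $\P(2,3,1,1)$ by an equation
\[y^2=x^3+f(s,t)x+g(s,t),\qquad f(0,1)=f_0,\quad g(0,1)=g_0,\]
where $f,g$ are forms of degrees $4,6$ and $E$ is the curve $s=0$. Two such pairs are isomorphic by a map that is the identity on $E$ exactly when they differ by a substitution $(s,t)\mapsto(us,t+vs)$. These substitutions form the split solvable group $\mathbb{G}_a\rtimes\mathbb{G}_m$.

By hypothesis and Proposition \ref{prop:period}(b), the orbit of our $(f,g)$ is Galois stable, so it is a variety over $\Q$. A homogeneous space of a split connected solvable group has a rational point, by a theorem of Rosenlicht \cite[Thm. 15.11]{Borel}.
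\end{proof}

\subsection{Proof of Theorem \ref{thm:Q}}
A component $\tD_8$, $\tE_7$ or $\tE_8$ forces the point to have order 14, 18 or 30. There is no rational point of such an order on an elliptic curve, on a one-dimensional torus, or on $\mathbb{G}_a$. We now construct the surface in all other cases.

\subsubsection*{Sets without affine components}
If $\Sigma\neq4A_2$, then $T$ is a Mazur group. Proposition \ref{prop:construction}(b) applies with $k_0=\Q$, and all lines are defined over $\Q$.

Let $\Sigma=4A_2$. If all lines were defined over $\Q$, then \eqref{eq:psi} would embed $(\Z/3)^2$ in $E^0(\Q)$, which is impossible. To construct a surface, take any $E/\Q$ with a rational non-torsion point $P$. Choose an isomorphism $\psi:T\to E[3]$ and put $\varphi(x)=\lambda(x)P+\psi(x+R)$. This is admissible.

By Lemma \ref{lem:glue}(ii), each non-zero element of $T\subset\F_3^4$ has exactly one zero coordinate. So the four coordinates are, up to sign, all the non-zero linear forms on $T$. Every automorphism of $T$ is therefore induced by a signed permutation of the coordinates, and hence by an automorphism of the diagram $4A_2$. This automorphism preserves $\Lambda$ and $\lambda$, so Lemma \ref{lem:descent} applies.

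\subsubsection*{Sets with an affine component}
Here $N=h(\Sigma)$ belongs to $\{2,\dots,10,12\}$. By Corollary \ref{cor:graph} and Lemma \ref{lem:ranks}, the group $T$ is cyclic, say of order $m$. We need a rational point $P$ of order $N$ and a homomorphism $\varphi$ as in Lemma \ref{lem:descent} with $\varphi(x)=\lambda(x)P$ on $R$.

We shall use the following isometries. Let $X$ be a component of $\Sigma_0$ with Coxeter number $N$, and let $\omega$ be a minuscule weight of $X$, dual to the simple root $\alpha$. There is an element $w_\omega$ of the Weyl group of $X$ that permutes the nodes of the affine diagram and sends $\alpha$ to the lowest root \cite[VI, \S2.3]{Bourbaki}. Checking on simple roots gives $\lambda(w_\omega x)=\lambda(x)-N\langle\omega,x\rangle$. Since $w_\omega x-x\in R$, every $\varphi$ that equals $\lambda P$ on $R$ satisfies
\begin{equation}\label{eq:rotation}
\varphi(w_\omega x)=\varphi(x)-N\langle\omega,x\rangle P\qquad(x\in\Lambda).
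\end{equation}

\medskip\noindent
\textbf{Case 1: $m\leq2$ and $\Sigma_0\neq D_6+A_1$.}
The height is integral on $\Rb$, so $G_N\cong\Z/N\times\Z/m$. If $m=2$, then Lemma \ref{lem:glue}(ii) and Table \ref{tab:weights} exclude $N=7,9,12$. For $N=10$ they leave only $D_6+A_1$ and $D_6+2A_1$, and the latter has non-cyclic $T$. So $G_N$ is a Mazur group, and Proposition \ref{prop:construction}(a) applies with $k_0=\Q$.

\medskip\noindent
\textbf{Case 2: $\Sigma_0=D_6+A_1$.}
Here $N=10$. By the argument of Case 1 we may assume $m=2$, and then the non-zero class $c\in T$ has a spinor component. Take $E/\Q$ with a rational point $P$ of order 10 and a rational non-torsion point $Q$. Choose a point $U\neq5P$ of order 2 in $E(\Qb)$. Put $\varphi(x)=\lambda(x)P$ on $R$ and $\varphi(x)=\lambda(x)P+U$ on $c$.

Let $\omega$ be the vector weight of $D_6$. It pairs with $\Lambda$ into $\frac12\Z$, and with $c$ into $\frac12+\Z$. So we can write $\Lambda=\Rb\oplus\Z z$ with $\langle\omega,z\rangle\in\Z$. Setting $\varphi(z)=Q$ gives an admissible homomorphism. A Galois automorphism sends $U$ to $U$ or $U+5P$. By \eqref{eq:rotation} it sends $\varphi$ to $\varphi$ or $\varphi\circ w_\omega$.

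\medskip\noindent
\textbf{Case 3: $m\geq3$ and $R$ has rank $8$.}
By Table \ref{tab:eight}, the possibilities are:
\[\begin{array}{c|cccccc}
\Sigma_0&E_6+A_2&A_8&D_5+A_3&A_7+A_1&2A_4&A_5+A_2+A_1\\ \hline
(m,N)&(3,12)&(3,9)&(4,8)&(4,8)&(5,5)&(6,6)
\end{array}\]
In each case $m\mid N$. Take any $E/\Q$ with a rational point $P$ of order $N$. Let $\mathcal{X}$ be the set of homomorphisms $\Lambda\to E(\Qb)$ that equal $\lambda P$ on $R$ and induce an injection $T\to E(\Qb)/\langle P\rangle$. They are admissible, and $\mathcal{X}$ is Galois stable. It suffices to show that $\mathcal{X}$ is non-empty and lies in one $W$-orbit.

Let $z\in\Lambda$ generate $T$ and choose $P'$ with $2P'=P$. An extension $\varphi$ of $\lambda P$ is determined by its value
\[\varphi(z)=2\lambda(z)P'+U,\qquad U\in E[m]\text{ arbitrary}.\]
A bar will denote the class modulo $\langle P\rangle$. The group $\overline{E[m]}$ is cyclic of order $m$. If $m\neq4$, then $\lambda(z)\in\Z$ by Lemma \ref{lem:glue}, so $\overline{\varphi(z)}=\overline{U}$. If $m=4$, we still have $2\overline{\varphi(z)}=2\overline{U}$. In both cases $\varphi\in\mathcal{X}$ if and only if $\overline{U}$ is a generator. So $\overline{\varphi(z)}$ takes two values on $\mathcal{X}$ if $m\neq5$, and four values if $m=5$.

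These values are permuted transitively by isometries that preserve $\Sigma_0$. For $m\neq5$ we use $-w_0$. For $m=5$ we may write $T=\langle(1,2)\rangle\subset(\Z/5)^2$, and the diagram automorphism $(a,b)\mapsto(b,-a)$ acts on $T$ as multiplication by 2.

Finally, if two elements of $\mathcal{X}$ give the same $\overline{\varphi(z)}$, then their values at $z$ differ by a multiple of $(N/m)P$. By Lemma \ref{lem:glue}(iii), the projection of $T$ to the discriminant group of $X$ is injective. So $\langle\omega,z\rangle$ takes every non-zero value in $\frac1m\Z/\Z$ as $\omega$ runs over the minuscule weights of $X$. By \eqref{eq:rotation}, the two homomorphisms are equal or differ by some $w_\omega$.

\medskip\noindent
\textbf{Case 4: $\Sigma_0$ is in the list \eqref{eq:list}.}
For $A_5+A_2$ the lattice $\Rb$ has determinant 2, so its complement is spanned by a root. Adding this root to $\Sigma$ reduces us to Case 3. In the same way $3A_2$ reduces to $3A_2+A_1$.

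For $2A_3+A_1$ we have $N=4$. A generator $z$ of $T$ can be taken to be a sum of minuscule weights of norms $\frac34,\frac34,\frac12$, and it has height $\frac72$. For $\alpha\in\Sigma_0$, the element $2z-7\alpha$ has order 2 in $G_4$ and is not a multiple of $\alpha$. Hence $4z=2\alpha$ in $G_4$, and $G_4\cong\Z/8\times\Z/2$. This is a Mazur group, so Proposition \ref{prop:construction}(a) applies.

For $3A_2+A_1$ we have $N=3$ and $\Lambda/R\cong\Z\times\Z/3$. A smooth member $E'$ over $\Q$ of the Hesse pencil has $E'[3]\cong\Z/3\times\mu_3$. We can choose it of positive rank, because $\P^2(\Q)$ is dense and the points of order at most 12 on their members are not. Let $E$ be the quadratic twist of $E'$ by $-3$. It has a rational point $P$ of order 3. The points of $E(\Q(\sqrt{-3}))$ on which conjugation acts as $-1$ form a group isomorphic to $E'(\Q)$, which meets $\langle P\rangle$ trivially. Choose an embedding $\chi$ of $\Lambda/R$ in this group and put
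\[\varphi(x)=4\lambda(x)P+\chi(x+R).\]
This is admissible and equals $\lambda P$ on $R$. Its conjugate is $\varphi\circ(-w_0)$, so Lemma \ref{lem:descent} applies. \qed

\end{document}
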